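# The exact class of weights for Schrödinger–Riesz transforms and their commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=-\Delta+V$ with $V\in RH_n$. Tang proved that commutators of $\nabla L^{-1/2}$ with $BMO_\theta(\rho)$ functions are bounded on $L^p(w)$ for $w\in A_p^{\rho,\theta}$. We determine all weights for which this holds. They are exactly the weights for which $\nabla L^{-1/2}$ itself is bounded, and they are characterized by a local $A_p$ condition and a two-ball condition involving the Green function. We also treat iterated commutators, the $L\log L$ endpoint, rougher potentials and fractional integrals, and we prove a conjecture of Bailey.

## 1. Introduction

Throughout, $L=-\Delta+V$ on $\mathbb R^n$, $n\ge3$, where $0\le V\not\equiv0$ lies in the reverse Hölder class $RH_q$ for some $n/2\le q<\infty$. The critical radius and the Agmon distance are
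$$\rho(x)=\sup\Big\{r:\ r^{2-n}\int_{B(x,r)}V\le1\Big\},\qquad d(x,y)=\inf_{\gamma:x\to y}\int_\gamma\frac{|dz|}{\rho(z)}.$$
Write $B_x=B(x,\rho(x))$ and $\langle f\rangle_{r,E}=(|E|^{-1}\int_E|f|^r)^{1/r}$. Put $T_b^0=T$ and $T_b^k=[b,T_b^{k-1}]$. Weights are locally integrable and positive a.e., and $\sigma=w^{1-p'}$. Symbols $b$ are real. Inequalities are stated for bounded $f$ with compact support.

The condition $u\in A_{p,\mu}$ means $\sup_B\langle u\rangle_{\mu,B}\langle u^{-1}\rangle_{p',B}<\infty$, that is, $u^\mu\in A_{1+\mu/p'}$. The classes $A_p^{\rm loc}$, $A_{p,\mu}^{\rm loc}$ and $BMO^{\rm loc}$ are defined by testing only on balls $B(x,r)$ with $r\le\rho(x)$. The seminorm of $BMO^{\rm loc}$ is $\|b\|_*$.

The space $BMO_\theta(\rho)$ is defined by $\langle b-b_B\rangle_{1,B}\le C(1+r/\rho(x))^\theta$ for all $B=B(x,r)$. Similarly, $A_p^{\rho,\theta}$ lets the $A_p$ quantity grow like a power of $1+r/\rho(x)$.

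### Previous results

Bongioanni, Harboure and Salinas introduced $BMO_\theta(\rho)$ and $A_p^{\rho,\theta}$ in [BHS1, BHS2]. Tang [T, §4] proved commutator estimates with these symbols and weights for Riesz transforms, fractional integrals and related operators. Riesz commutators were also treated in [BHS3]. Quantitative weighted bounds in these classes appear in [LRW].

Bailey [B] found larger classes for the operators themselves. His class $S_{p,c}$ consists of the weights with
$$w(\mathcal B)^{1/p}\sigma(\mathcal B)^{1/p'}\le Ce^{cr}|\mathcal B|\tag{1.1}$$
for every $d$-ball $\mathcal B$ of radius $r$. For $V\in RH_n$ he proved that $\nabla L^{-1/2}$ is bounded on $L^p(w)$ if $w\in S_{p,c}$ with $c$ small, and only if $w\in A_p^{\rm loc}$.

He conjectured [B, Conjecture 1.1] that the admissible weights lie between two classes $S_{p,c}$ and $S_{p,c'}$, both for $\nabla L^{-1/2}$ and for $H^*f=\sup_{t>0}e^{-tL}|f|$. He proved the first statement for constant $V$, and the second for $V$ bounded above and below.

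Dalmasso, Lezama and Toschi [DLT1, DLT2] extended the sufficient conditions to general singular integrals with exponential decay. Hytönen, Yang, Yuan and Zhang [HYYZ] treated local matrix weights for $-\Delta+m^2$ with $m$ large. To my knowledge, no necessary and sufficient condition was known, and commutator estimates had been proved only for the polynomial classes $A_p^{\rho,\theta}$.

### New results

Let $G$ and $G_0$ be the Green functions of $L$ and $-\Delta$. Set $g=G/G_0\in(0,1]$, with $g(x,x)=1$. Define
$$\kappa(w)=\inf\Big\{r\ge0:\ \sup_{x,y}\ g(x,y)^r\,\frac{w(B_x)}{w(B_y)}<\infty\Big\},$$
$$\mathcal A_p(L)=\{w\in A_p^{\rm loc}:\ \kappa(w)<p\}.$$
For $w\in A_p^{\rho,\theta}$ the ratio $w(B_x)/w(B_y)$ grows at most polynomially in $d(x,y)$, while $g$ decays exponentially. So all of Tang's weights have $\kappa(w)=0$.

Consider the inequality
$$\|T_b^kf\|_{L^p(w)}\le C\|b\|_*^k\|f\|_{L^p(w)}\qquad\text{for all }b\in BMO^{\rm loc}.\tag{C$_k$}$$

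**Theorem 1.** *Let $V\in RH_n$, $1<p<\infty$ and $\theta\ge0$. Let $T$ be $\nabla L^{-1/2}$ or $L^{-1/2}\nabla$. For an arbitrary weight $w$, the following are equivalent.*

* (a) $w\in\mathcal A_p(L)$.
* (b) $T$ is bounded on $L^p(w)$.
* (c) $\|[b,T]f\|_{L^p(w)}\le C\|b\|_{BMO_\theta(\rho)}\|f\|_{L^p(w)}$ for all $b\in BMO_\theta(\rho)$.
* (d) $(\mathrm C_k)$ holds for every $k\ge0$.

*For such $w$ and $b\in L^1_{\rm loc}$, the commutator $[b,T]$ is bounded on $L^p(w)$ if and only if $b\in BMO^{\rm loc}=\bigcup_\theta BMO_\theta(\rho)$.*

Thus neither the class of weights nor the class of symbols can be enlarged.

**Theorem 2.**

(i) *Let $T$ be one of the following operators:*

* $\nabla L^{-1/2}$, $L^{-1/2}\nabla$ or $\nabla L^{-1}\nabla$, with $V\in RH_n$;
* $L^{i\gamma}$, with $\gamma\in\mathbb R$;
* $\nabla^2L^{-1}$, with $V$ a polynomial.

*If $1<p<\infty$ and $w\in\mathcal A_p(L)$, then $(\mathrm C_k)$ holds for all $k\ge0$. If $w\in\mathcal A_1(L)$ and $\Phi(t)=t\log^k(e+t)$, then for all $\lambda>0$,*
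$$w(\{|T_b^kf|>\lambda\})\le C\int\Phi\big(\|b\|_*^k|f|/\lambda\big)\,w.\tag{1.2}$$

(ii) *Let $(T,s)$ be $(VL^{-1},q)$, $(V^{1/2}L^{-1/2},2q)$ or, if $q<n$, $(\nabla L^{-1/2},\frac{nq}{n-q})$. Let $1<p\le s$ and $\sigma\in A^{\rm loc}_{p'/s'}$. For each $k\ge0$, $(\mathrm C_k)$ holds if and only if $\kappa(w)<p$.*

(iii) *Let $T=L^{-\alpha/2}$, $0<\alpha<n$, $1<p<n/\alpha$, $1/\nu=1/p-\alpha/n$, $k\ge 0$ and $u\in A^{\rm loc}_{p,\nu}$. The inequality $\|uT_b^kf\|_\nu\le C\|b\|_*^k\|uf\|_p$ for all $b\in BMO^{\rm loc}$ holds if $\kappa(u^\nu)<\nu$ and fails if $\kappa(u^\nu)>\nu$.*

(iv) *For $1<p<\infty$, $H^*$ is bounded on $L^p(w)$ if $w\in\mathcal A_p(L)$, and only if $w\in A_p^{\rm loc}$ and $\kappa(w)\le p$.*

This extends Theorems 4.1, 4.3, 4.4 and, by duality, 4.5 of [T]. The equality cases in (iii) and (iv) are not decided here, and the fractional endpoint estimate [T, Theorem 4.2] is not treated.

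**Corollary 3.** *Bailey's conjecture is true for both operators. Moreover, $\mathcal A_p(L)\ne S_{p,c}$ for every $V$, every $1<p<\infty$ and every $c>0$.*

In particular, for every $V\in RH_n$, Theorem 1 covers strictly more weights than any admissible class $S_{p,c}$.

The proof has two main steps. First, all the relevant kernels decay at the exponential rate of $G$ or faster (§3). Second, boundedness of the Riesz transform forces the *strict* inequality $\kappa(w)<p$ (§5).

## 2. Preliminaries

The letters $C,c,N$ denote positive constants that may change from line to line.

### Geometry

Put $\Lambda=1+|x-y|/\rho(x)$. By Shen [S1, Lemma 1.4] and [S2] (see also [B, §§1–2]), there are $l_0,c_0,c_1>0$ such that
$$C^{-1}\Lambda^{-l_0}\le\rho(y)/\rho(x)\le C\Lambda^{l_0/(l_0+1)},\tag{2.1}$$
$$C^{-1}\Lambda^{1/(l_0+1)}\le1+d(x,y)\le C\Lambda^{l_0+1},\tag{2.2}$$
$$C^{-1}e^{-c_1d(x,y)}\le g(x,y)\le Ce^{-c_0d(x,y)}.\tag{2.3}$$
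Also $d(x,y)\approx|x-y|/\rho(x)$ when either side is at most $1$.

By [DZ], $\mathbb R^n$ is covered by balls $B_i=B(x_i,\rho_i)$, $\rho_i=\rho(x_i)$, whose dilates by any fixed factor have bounded overlap. Write
$$d_{ij}=d(x_i,x_j),\qquad g_{ij}=g(x_i,x_j),\qquad w_i=w(B_i).$$
Call $i,j$ *far* if $8B_i\cap8B_j=\emptyset$, and *near* otherwise. Near pairs satisfy $d_{ij}\le C$ and $\rho_i\approx\rho_j$.

Comparing volumes by (2.1) and (2.2) gives $\#\{j:d_{ij}\le r\}\le C(1+r)^N$. Hence
$$\sup_i\sum_jg_{ij}^\delta<\infty\qquad\text{for every }\delta>0.\tag{2.4}$$

For quantities attached to a pair $(i,j)$, write
$$X\preceq Y\quad\text{if}\quad X\le C_\delta\, g_{ij}^{-\delta}\,Y\ \text{ for every }\delta>0,$$
uniformly in the pair. Write $X\asymp Y$ if $X\preceq Y\preceq X$. By (2.3), $(1+d_{ij})^N\preceq1$. Therefore $\rho_i\asymp\rho_j\asymp|x_i-x_j|$ for far pairs.

### Elliptic estimates

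By Gehring's lemma, $V\in RH_{q_1}$ for some $q_1>q$. Since $V$ is doubling and $\rho_i^{2-n}\int_{B_i}V=1$, we have $\rho_i^2\langle V\rangle_{q_1,8B_i}\le C$. As $q_1>n/2$, the following standard facts hold uniformly in $i$ after rescaling.

* If $0\le\lambda\le\rho_i^{-2}$ and $a\in\{1,2,4\}$, positive solutions of $(L+\lambda)h=0$ in $2aB_i$ satisfy Harnack's inequality on $aB_i$.
* Put $q^*=\infty$ if $q\ge n$, and $q^*=nq/(n-q)$ otherwise. Interior $W^{2,q_1}$ estimates for $\Delta U=VU-LU$ and Sobolev embedding give
$$\rho_i\langle\nabla U\rangle_{q^*,B_i}\le C\sup_{2B_i}\big(|U|+\rho_i^2|LU|\big).\tag{2.5}$$

In particular, $g\approx g_{ij}$ on $4B_i\times4B_j$. For far pairs this is Harnack's inequality, and for near pairs it follows from (2.3).

### Weights and symbols

**Lemma 2.1.** *Let $v\in A_r^{\rm loc}$ for some $1\le r<\infty$, let $\|b\|_*\le1$, and put $\beta_i=1+|b-b_{B_i}|$.*

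* (a) The local classes do not change if $\rho$ is replaced by $a\rho$, $a>0$. In particular $v(B_x)\approx v(B_y)$ when $d(x,y)$ is bounded.
* (b) Let $Q$ be a cube centered at $x_i$ with side $C\rho_i$. Then $v|_Q$ and $b|_Q$ extend to an $A_r$ weight and a $BMO$ function on $\mathbb R^n$, with constants independent of $i$.
* (c) $\int_{B_i}\beta_i^mv\le C_mv_i$ for every $m$. Moreover, $|b(x)-b(y)|\preceq\beta_i(x)\beta_j(y)$.
* (d) $BMO^{\rm loc}=\bigcup_\theta BMO_\theta(\rho)$.

*Proof.* (a) For weights this is in [BHS2]. For symbols, cover a larger ball by boundedly many smaller ones and compare means along chains.

(b) Extend by successive reflections in the faces of $Q$, as in Rychkov [R]. A cube smaller than $Q$ is covered by at most $2^n$ reflected copies of one subcube of $Q$ of the same size. A larger cube is covered by copies of $Q$ of comparable total volume. Both conditions follow.

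(c) The first claim follows from (b) and the John–Nirenberg and reverse Hölder inequalities. By (2.1) and (2.2), the segment $[x_i,x_j]$ is covered by a chain of at most $C(1+d_{ij})^N$ critical balls. Thus $|b_{B_i}-b_{B_j}|\le C(1+d_{ij})^N$, which gives the second claim.

(d) Let $B=B(x,r)$ with $r>\rho(x)$. The balls $B_i$ meeting $B$ have total volume at most $C|B|$. By the last estimate, the means of $b$ on them differ by at most $C(r/\rho(x))^N$. So $b\in BMO_N(\rho)$. Conversely, $\|b\|_*\le2^\theta\|b\|_{BMO_\theta(\rho)}$. ∎

For a local Muckenhoupt weight $w$ and $r\ge0$, it follows that
$$\kappa(w)\le r\iff w_i/w_j\preceq g_{ij}^{-r}.\tag{2.6}$$
Pairs with bounded $d_{ij}$ may be ignored here. If $w\in A_p^{\rm loc}$ with $p>1$, then $w_i^{1/p}\sigma_i^{1/p'}\approx|B_i|$. Since $g$ is symmetric,
$$\kappa(\sigma)/p'=\kappa(w)/p.\tag{2.7}$$

## 3. Kernel estimates

Let $H_t(x,y)$ be the heat kernel of $L$. We use the following known bounds, valid for all $N$ and $m$:
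$$0\le H_t(x,y)\le C_Nt^{-n/2}e^{-c|x-y|^2/t}\big(1+\sqrt t/\rho(x)\big)^{-N},$$
$$|\partial_t^mH_t(x,y)|\le C_mt^{-m-n/2}e^{-c|x-y|^2/t}.$$
See [K, DGMTZ] for the first and [O, Chapter 6] for the second.

For $z\in\mathbb C$ and $x\ne y$, define
$$k_z(x,y)=\frac1{\Gamma(z/2)}\int_0^\infty t^{z/2-1}H_t(x,y)\,dt.$$
This is the off-diagonal kernel of $L^{-z/2}$ when $0<z<n$ or $z$ is imaginary. We have $k_2=G$, and $0\le k_\alpha\le C|x-y|^{\alpha-n}$ for $0<\alpha<n$. Integration by parts in $t$ gives $L_xk_z=k_{z-2}$ off the diagonal. Since $\Gamma(-1/2)<0$,
$$L_xk_1=k_{-1}\le0\qquad(x\ne y).\tag{3.1}$$

**Lemma 3.1.** *Let $i,j$ be far, $r=|x_i-x_j|$, $x\in2B_i$ and $y\in2B_j$. Put $F(t)=r^nH_{r^2t}(x,y)$. If $\omega>0$ and $\omega(t)^{\pm1}\le C(t+1/t)^N$, then*
$$\int_0^\infty F\omega\,dt\asymp g_{ij}.$$
*Also $\sup_tF(t)\preceq g_{ij}$. In particular $|k_z(x,y)|\preceq r^{\operatorname{Re}z-n}g_{ij}$, and $k_\alpha(x,y)\asymp r^{\alpha-n}g_{ij}$ for $\alpha>0$.*

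*Proof.* We have $\int F=r^{n-2}G(x,y)\approx g_{ij}$. Since $|x-y|\approx r\ge c\rho(x)$, we also have $F(t)\le C_m(t+1/t)^{-m}$ for every $m$. For $0<\delta<1$, Hölder's inequality gives
$$\int F\omega\le\Big(\int F\Big)^{1-\delta}\Big(\int F\omega^{1/\delta}\Big)^\delta\le C_\delta g_{ij}^{1-\delta},$$
$$\int F\le\Big(\int F\omega\Big)^{1-\delta}\Big(\int F\omega^{1-1/\delta}\Big)^\delta\le C_\delta\Big(\int F\omega\Big)^{1-\delta}.$$
This proves the first claim.

Every derivative of $F$ is bounded uniformly in $i,j,x,y$. The Landau–Kolmogorov inequality, applied to the primitive of $F$, gives $\sup F\le C_m(\int F)^{1-1/m}$ for all $m\ge2$. ∎

We assign parameters to the operators in Theorem 2 as follows. Put $\alpha=0$ except in (iii), and $s=\infty$ except in (ii). Let $K$ be the off-diagonal kernel of $T$. In (iv), take $T=H^*$, $k=0$ and $K=\sup_tH_t$.

**Lemma 3.2.** *For far $i,j$ and $y\in B_j$,*
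$$\langle K(\cdot,y)\rangle_{s,B_i}\preceq\rho_j^{\alpha-n}g_{ij}.$$

*Proof.* Recall that $\rho_i\asymp\rho_j\asymp|x_i-x_j|$. For $L^{-\alpha/2}$, $L^{i\gamma}$ and $H^*$, the claim is Lemma 3.1. For $VL^{-1}$ and $V^{1/2}L^{-1/2}$, use also $\langle V\rangle_{q,B_i}\le C\rho_i^{-2}$.

For $\nabla L^{-1/2}$, apply (2.5) to $U=k_1(\cdot,y)$, for which $LU=k_{-1}(\cdot,y)$. The bound for $L^{-1/2}\nabla$ follows by symmetry.

For $\nabla L^{-1}\nabla$, (2.5) in the variable $y$ gives $|\nabla_yG|\le C\rho_j^{-1}G(x_i,x_j)$ on $2B_i\times B_j$. Now apply (2.5) to $\nabla_yG(\cdot,y)$, which solves $LU=0$ in $2B_i$.

If $V$ is a polynomial, equivalence of norms on polynomials of fixed degree gives $\rho_i^2|V|+\rho_i^3|\nabla V|\le C$ on $2B_i$. Schauder estimates then give $|\nabla_x^2G|\le C\rho_i^{-2}G(x_i,x_j)$ on $B_i\times B_j$. ∎

## 4. Sufficiency in Theorem 2

In (ii) we may assume $p<s$, by increasing $q$ slightly. In (i), (ii) and (iv), put $u=w^{1/p}$ and $\nu=p$. In all cases set $1/\mu=1/\nu-1/s$ and $v=u^\nu$. The hypotheses for the strong inequalities then read
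$$u\in A^{\rm loc}_{p,\mu},\qquad\kappa(v)<\nu.$$

Normalize $\|b\|_*=1$. Choose a measurable partition of $\mathbb R^n$ into sets $E_j\subset B_j$. Put $f_j=f\chi_{E_j}$ and $f^i=\sum_{j\text{ near }i}f_j$. We use a local–global splitting as in [S1, BHS2]:
$$|T_b^kf|\le|T_b^kf^i|+\sum_{j\text{ far from }i}|T_b^kf_j|\qquad\text{on }E_i.$$

**The near part.** For classical weights $u\in A_{p,\mu}$ and $b\in BMO$, the required inequalities are known, with constants controlled by the weight characteristic. For $k=0$ the sources are as follows.

* In (i), $T$ is a Calderón–Zygmund operator ([S1, Z]; see [T, §3]).
* In (ii), use [T, Corollary 3.1]; see also [BHQ].
* In (iii), use $k_\alpha\le C|x-y|^{\alpha-n}$ and the Muckenhoupt–Wheeden theorem.
* In (iv), $H^*$ is dominated by the Hardy–Littlewood maximal operator.

The cases $k\ge1$ follow from $k=0$ by the conjugation method [BMMST]. Inequality (1.2) for $A_1$ weights and $BMO$ symbols is Pérez's theorem [P].

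On $E_i$, the function $T_b^kf^i$ depends only on the values of $b$ in a cube centered at $x_i$, of side $C\rho_i$, containing $B_i$ and the support of $f^i$. Extend the weight and the symbol from this cube by Lemma 2.1(b). The classical inequalities give
$$\|uT_b^kf^i\|_{L^\nu(E_i)}\le C\|uf^i\|_p.$$
These estimates sum over $i$, because $\nu\ge p$ and each index has boundedly many near indices. The same argument handles the near part of (1.2).

**The far part.** For far $i,j$ and $x\in B_i$, Lemma 2.1(c) gives
$$|T_b^kf_j(x)|\preceq\beta_i(x)^k\int|K(x,y)|\,\beta_j(y)^k|f_j(y)|\,dy.\tag{4.1}$$
By Minkowski's and Hölder's inequalities and Lemma 3.2,
$$\|uT_b^kf_j\|_{L^\nu(B_i)}\preceq g_{ij}\,\rho_j^{\alpha-n}\,|B_i|^{1/\nu}\langle\beta_i^ku\rangle_{\mu,B_i}\,|B_j|^{1/p'}\langle\beta_j^ku^{-1}\rangle_{p',B_j}\,\|uf_j\|_p.$$
Both $u^\mu$ and $u^{-p'}$ are local Muckenhoupt weights, so Lemma 2.1(c) removes $\beta_i^k$ and $\beta_j^k$.

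On each critical ball, $\langle u\rangle_\mu\approx\langle u\rangle_\nu\approx\langle u^{-1}\rangle_{p'}^{-1}$. Since $n/p'+n/\nu=n-\alpha$, we obtain
$$\|uT_b^kf_j\|_{L^\nu(B_i)}\preceq g_{ij}\,(v_i/v_j)^{1/\nu}\|uf_j\|_p.$$
As $\kappa(v)<\nu$, the left side is at most $Cg_{ij}^\varepsilon\|uf_j\|_p$ for some $\varepsilon>0$. By (2.4) and Schur's test, the matrix $(g_{ij}^\varepsilon)$ maps $\ell^p$ into $\ell^p\subset\ell^\nu$. This proves the strong inequalities.

**The far part of (1.2).** We may take $\lambda=1$. Fix $\delta>0$ with $1-2\delta>\kappa(w)$. For $f_j\neq0$, define $a_j>0$ by $\langle\Phi(|f_j|/a_j)\rangle_{1,B_j}=1$.

The generalized Hölder and John–Nirenberg inequalities give $\langle\beta_j^kf_j\rangle_{1,B_j}\le Ca_j$. So (4.1) yields
$$|T_b^kf_j|\le Cg_{ij}^{1-\delta}\beta_i^ka_j\qquad\text{on }B_i.$$
Suppose the far sum exceeds $1/2$ at $x\in E_i$. By (2.4), for some far $j$,
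$$\beta_i(x)^k>t_{ij}:=c\,g_{ij}^{2\delta-1}/a_j.$$
By Chebyshev's inequality and Lemma 2.1(c), the set of such $x\in B_i$ has $w$-measure at most $Cw_i/\Phi(t_{ij})$.

Since $\Phi(tt')\le C\Phi(t)\Phi(t')$, and $\Phi(t)\le Ct$ for bounded $t$,
$$1=\langle\Phi(|f_j|/a_j)\rangle_{1,B_j}\le Cg_{ij}^{1-2\delta}\,\Phi(t_{ij})\,\langle\Phi(|f_j|)\rangle_{1,B_j}.$$
The total $w$-measure is therefore at most
$$C\sum_j\langle\Phi(|f_j|)\rangle_{1,B_j}\sum_ig_{ij}^{1-2\delta}w_i\le C\sum_jw_j\langle\Phi(|f_j|)\rangle_{1,B_j}\le C\int\Phi(|f|)\,w.$$
Here we used (2.4), (2.6) and finally $w\in A_1^{\rm loc}$. ∎

## 5. Necessity of the strict inequality

We need only the following off-support bound:
$$\|\chi_ETf\|_{L^p(w)}\le C\|f\|_{L^p(w)}\quad\text{whenever $E$ is compact and }E\cap\operatorname{supp}f=\emptyset.\tag{O}$$
It follows from $(\mathrm C_k)$ for any single $k$, and also from Theorem 1(c). Indeed, for $b=\chi_{\operatorname{supp}f}$ we have $T_b^kf=(-1)^kTf$ on $E$.

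**Proposition 5.1.** *Let $1<p<\infty$ and $w\in A_p^{\rm loc}$. If* (O) *holds for one of $\nabla L^{-1/2}$, $V^{1/2}L^{-1/2}$ and $VL^{-1}$, then $\kappa(w)<p$.*

The gain comes from a mean value inequality with an arbitrarily small constant.

**Lemma 5.2.** *Let $\alpha\in\{1,2\}$ and $\tau>0$. There is $M\ge1$ such that, for every $x$ and every positive solution of $Lh=0$ in $\Omega_x=B(x,3M\rho(x))$,*
$$h(x)\le\tau\int_{\Omega_x}k_\alpha(x,z)\,\rho(z)^{-\alpha}h(z)\,dz.$$

*Proof.* Put $R=M\rho(x)$, $\bar\rho=\sup_{\Omega_x}\rho$ and $\lambda=1/(R\bar\rho)$. By (2.1),
$$\bar\rho/R\le CM^{-1/(l_0+1)}.\tag{5.1}$$
Let $A=\{z:R\le|z-x|\le2R\}$. For large $M$ we have $\bar\rho\le R$, and every $B_i$ meeting $A$ satisfies $4B_i\subset\Omega_x\setminus\{x\}$. For these balls $\lambda\le\rho_i^{-2}$.

Choose $\varphi\in C_c^\infty(B(x,2R))$ with $0\le\varphi\le1$, $\varphi=1$ on $B(x,R)$, and $R|\nabla\varphi|+R^2|\Delta\varphi|\le C$. The function $\varphi h$ lies in the form domain of $L$, and
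$$(L+\lambda)(\varphi h)=\lambda\varphi h-h\Delta\varphi-2\nabla\varphi\cdot\nabla h\in L^2.$$
With $G_\lambda=\int_0^\infty e^{-\lambda t}H_t\,dt$, it follows that
$$h(x)=\int G_\lambda(x,z)\big(\lambda\varphi h-h\Delta\varphi-2\nabla\varphi\cdot\nabla h\big)(z)\,dz.$$
The identity holds at the point $x$ by continuity, since the expression in parentheses is bounded near $x$.

On $\Omega_x$ we have $R^{-2}\le\lambda\le R^{-1}\rho^{-1}$, which controls the first two terms. For the third, let $B_i$ meet $A$. Then (2.5) and Harnack's inequality for $h$ and $G_\lambda(x,\cdot)$ give
$$\int_{B_i}G_\lambda(x,\cdot)|\nabla h|\le C\int_{B_i}G_\lambda(x,\cdot)\rho^{-1}h.$$
By bounded overlap,
$$h(x)\le\frac CR\int_{\Omega_x}G_\lambda(x,z)\rho(z)^{-1}h(z)\,dz,$$
with $C$ independent of $M$.

Now $e^{-\lambda t}\le(\lambda t)^{\alpha/2-1}$ gives $G_\lambda\le C\lambda^{\alpha/2-1}k_\alpha$. Also $\rho^{-1}\le\bar\rho^{\,\alpha-1}\rho^{-\alpha}$ on $\Omega_x$. So the required inequality holds with constant
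$$CR^{-1}\lambda^{\alpha/2-1}\bar\rho^{\,\alpha-1}=C(\bar\rho/R)^{\alpha/2}.$$
By (5.1), this is at most $\tau$ for large $M$. ∎

*Proof of Proposition 5.1.* In this proof, let $\alpha=2$ for $VL^{-1}$ and $\alpha=1$ for the other two operators. Put
$$Y_i=\{x\in B_i:\ V(x)\ge\tfrac12\langle V\rangle_{1,B_i}\}.$$
Then $V\ge c\rho_i^{-2}$ on $Y_i$. Since $\int_{Y_i}V\ge\frac12\int_{B_i}V$, the reverse Hölder inequality gives $|Y_i|\ge c|B_i|$.

Define a nonnegative matrix by
$$P_{ij}=\rho_i^{-\alpha}\langle L^{-\alpha/2}\chi_{B_j}\rangle_{1,Y_i}.$$
For near pairs $P_{ij}\le C$. For far pairs $P_{ij}\asymp g_{ij}$, by Lemma 3.1. Let $\ell^p(w)$ have the norm $\|a\|=(\sum_i|a_i|^pw_i)^{1/p}$.

**Step 1: $P$ is bounded on $\ell^p(w)$.** Let $a\ge0$ be finitely supported, and let $J$ be a subset of its support. Let $I(J)$ be the set of indices far from every element of $J$. Put $f=\sum_{j\in J}a_j\chi_{B_j}$ and $U=L^{-\alpha/2}f\ge0$. We claim that
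$$\sum_{j\in J}P_{ij}a_j=\rho_i^{-\alpha}\langle U\rangle_{1,Y_i}\le C\langle Tf\rangle_{1,2B_i}\qquad(i\in I(J)).\tag{5.2}$$

For $T=V^{\alpha/2}L^{-\alpha/2}$ this follows from the properties of $Y_i$. For $T=\nabla L^{-1/2}$, (3.1) gives $LU\le0$ in $2B_i$. Testing against a nonnegative cutoff equal to $1$ on $B_i$ yields
$$\int_{B_i}VU\le C\rho_i^{-1}\int_{2B_i}|\nabla U|.$$
Since $\nabla U=Tf$, (5.2) follows in this case too.

The local $A_p$ condition gives $w_i\langle Tf\rangle_{1,2B_i}^p\le C\int_{2B_i}|Tf|^pw$. Sum over finite subsets of $I(J)$ and use (O) and bounded overlap. This gives
$$\|\chi_{I(J)}P(\chi_Ja)\|\le C\|a\|.\tag{5.3}$$

Now choose $J$ at random, keeping each element of the support independently with probability $1/2$. Let $N_0$ bound the number of indices near any given index. If $j$ is in the support and $i,j$ are far, then the event that $j\in J$ and $i\in I(J)$ has probability at least $2^{-1-N_0}$.

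Averaging (5.3) and using positivity shows that the far part of $P$ is bounded. The near part is bounded because $P_{ij}\le C$ and $w_i\approx w_j$ for near pairs.

**Step 2: a discrete inequality for the Green function.** Let $\tau>0$, and take $M$ from Lemma 5.2. By (2.1) and (2.2), there is $D=D(\tau)$ such that for all $i$ and all $x\in B_i$:

* $d(x_i,z)<D$ for $z\in\Omega_x$;
* $d_{ij}<D$ if $B_j$ meets $\Omega_x$, or if $j$ is near $i$.

Fix an index $l$. Put $a_j=\rho_j^{-\alpha}G(x_j,x_l)$ if $d_{jl}\ge D$, and $a_j=0$ otherwise.

Suppose $d_{il}\ge2D$ and $x\in Y_i$. Then $h=G(\cdot,x_l)$ is a positive solution in $\Omega_x$. Every $B_j$ meeting $\Omega_x$ has $d_{jl}\ge D$, so $j,l$ are far and $\rho^{-\alpha}h\approx a_j$ on $B_j$. Apply Lemma 5.2, multiply by $\rho_i^{-\alpha}$ and average over $x\in Y_i$. We obtain
$$a_i\le C_*\tau\sum_{j:\,d_{ij}<D}P_{ij}a_j\qquad(d_{il}\ge2D),\tag{5.4}$$
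where $C_*$ is independent of $\tau$ and $l$.

Fix $\tau=(2eC_*\|P\|)^{-1}$. This also fixes $D$, independently of $l$.

**Step 3: absorption.** We use a truncated exponential multiplier, in the spirit of Agmon [A]. For $m\ge1$ let
$$\psi_i=\exp\big(D^{-1}\min\{d_{il},\,2m-d_{il}\}\big).$$
Then $\psi_i\le e\psi_j$ when $d_{ij}<D$. By (5.4),
$$\|\psi a\|\le\tfrac12\|\psi a\|+\|\psi a\,\chi_{\{i:\,d_{il}<2D\}}\|.\tag{5.5}$$

We check that $\|\psi a\|<\infty$. For $d_{il}\ge D$,
$$a_i\asymp\rho_l^{2-n-\alpha}g_{il}\asymp\rho_l^{2-n-\alpha}P_{il}.\tag{5.6}$$
Put $\varepsilon=1/(c_1D)$. By (2.3), $e^{-d_{il}/D}\le Cg_{il}^\varepsilon$, so $\psi_i\le C_mg_{il}^\varepsilon$. Hence $\psi_ia_i\le C_{m,l}P_{il}$. The column $(P_{il})_i$ lies in $\ell^p(w)$ by Step 1, so $\|\psi a\|<\infty$.

The last term in (5.5) has boundedly many nonzero entries. Each satisfies $\psi_i\le e^2$, $w_i\le Cw_l$ and $a_i\le C\rho_l^{2-n-\alpha}$. Thus
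$$\|\psi a\|\le C\rho_l^{2-n-\alpha}w_l^{1/p},$$
uniformly in $m$ and $l$. Letting $m\to\infty$ in each coordinate gives
$$e^{d_{il}/D}a_iw_i^{1/p}\le C\rho_l^{2-n-\alpha}w_l^{1/p}.$$
By (5.6), $(w_i/w_l)^{1/p}\preceq g_{il}^{\varepsilon-1}$ whenever $d_{il}\ge D$. Therefore $\kappa(w)\le p\max\{1-\varepsilon,0\}<p$. ∎

## 6. Completion of the proofs

### Theorem 1

Section 4 proves (a)⇒(d). Condition (d) implies (b) and (c), and each of these implies (O). We show that (O) implies (a).

Let $K_0(x,y)=-c_n(x-y)/|x-y|^{n+1}$ be the classical Riesz kernel. For $V\in RH_n$ there is $\eta>0$ such that
$$|\nabla_xk_1(x,y)-K_0(x,y)|\le C|x-y|^{-n}\big(|x-y|/\rho(x)\big)^\eta\qquad(|x-y|\le\rho(x));$$
see [S1, §5] and [BHS1].

Hence there is $a>0$ with the following property. If $B=B(x_0,r)$, $r\le a\rho(x_0)$ and $B'=B+4re_1$, then on each of $B\times B'$ and $B'\times B$,
$$\text{the first component of $K$ has constant sign and modulus at least }cr^{-n}.\tag{6.1}$$

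We now use the classical two-ball argument. Test (O) with $f=\min(\sigma,m)\chi_B$ and $E=\overline{B'}$, and let $m\to\infty$. Then interchange the balls. This gives
$$\sigma(B)^{1/p'}w(B')^{1/p}\le C|B|,\qquad\sigma(B')^{1/p'}w(B)^{1/p}\le C|B|.\tag{6.2}$$
Multiply these and use $|B'|\le w(B')^{1/p}\sigma(B')^{1/p'}$. We obtain the $A_p$ condition on $B$. By Lemma 2.1(a), $w\in A_p^{\rm loc}$.

If $T=\nabla L^{-1/2}$, Proposition 5.1 now gives (a). If $T=L^{-1/2}\nabla$, duality gives (O) for $\nabla L^{-1/2}$ on $L^{p'}(\sigma)$. Then $\kappa(\sigma)<p'$, and (2.7) gives (a).

It remains to prove that the symbol condition is necessary. We use the median method, as in [LOR]. Suppose $[b,T]$ is bounded on $L^p(w)$, and take $B,B'$ as above. Let $m$ be a median of $b$ on $B'$, and put $F_\pm=\{y\in B':\pm(b(y)-m)\ge0\}$. Both sets have measure at least $|B|/2$. By (6.1),
$$|b-m|\le C\big(|[b,T]\chi_{F_+}|+|[b,T]\chi_{F_-}|\big)\qquad\text{a.e. on }B.$$
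Hölder's inequality and (6.2) give
$$\int_B|b-m|\le C\sigma(B)^{1/p'}w(B')^{1/p}\le C|B|.$$
Lemma 2.1(a) and (d) finish the proof. ∎

### Necessity in Theorem 2

In (ii), the hypothesis on $\sigma$ implies $w\in A_p^{\rm loc}$, so Proposition 5.1 applies.

In (iii), take $b=f=\chi_{B_j}$ and $v=u^\nu$. For $i$ far from $j$, Lemma 3.1 gives $|T_b^kf|=Tf\asymp\rho_j^\alpha g_{ij}$ on $B_i$. By Hölder's inequality, $\|uf\|_p\le C\rho_j^\alpha v_j^{1/\nu}$. So boundedness implies $g_{ij}v_i^{1/\nu}\preceq v_j^{1/\nu}$, that is, $\kappa(v)\le\nu$.

In (iv), let $B=B(x_0,r)$ with $r\le\rho(x_0)$, and let $x,y\in B$. By (2.3), $G(x,y)\ge cr^{2-n}$. For a large constant $A$,
$$\int_0^{Ar^2}H_t(x,y)\,dt\ge cr^{2-n}-C(Ar^2)^{1-n/2}\ge\tfrac c2r^{2-n}.$$
Hence $H^*f\ge c\langle f\rangle_{1,B}$ on $B$, and boundedness of $H^*$ implies $w\in A_p^{\rm loc}$.

Next apply Lemma 3.1 with the probability density $\omega(t)=(1+t)^{-2}$. For far pairs it gives $g_{ij}\preceq H^*\chi_{B_j}$ on $B_i$. So $g_{ij}^pw_i\preceq w_j$, and $\kappa(w)\le p$. ∎

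### Corollary 3

By Theorems 1 and 2(iv), the conjecture follows from the inclusions
$$S_{p,c}\subset\mathcal A_p(L)\subset\{w\in A_p^{\rm loc}:\kappa(w)\le p\}\subset S_{p,c'}\qquad(0<c<c_0,\ \ c'>2c_1).$$
For $r\le1$, a $d$-ball with center $x$ and radius $r$ is comparable to $B(x,r\rho(x))$. So (1.1) for these radii is equivalent to $w\in A_p^{\rm loc}$.

Let $w\in S_{p,c}$. The $d$-ball with center $x_j$ and radius $d_{ij}+C$ contains $B_i\cup B_j$ and has volume $\preceq|B_j|$. Thus
$$(w_i/w_j)^{1/p}\le w_i^{1/p}\sigma_j^{1/p'}/|B_j|\preceq e^{cd_{ij}}\le Cg_{ij}^{-c/c_0}.$$
Hence $\kappa(w)\le pc/c_0<p$.

Now let $w\in A_p^{\rm loc}$ with $\kappa(w)\le p$. A $d$-ball $\mathcal B$ of radius $r\ge1$ meets at most $Cr^N$ balls $B_i$. Each has volume at most $Cr^N|\mathcal B|$, and any two satisfy $d_{ij}\le2r+C$. Summing over these balls, for every $\delta>0$,
$$w(\mathcal B)^{1/p}\sigma(\mathcal B)^{1/p'}\le C\sum_{i,j}(w_i/w_j)^{1/p}|B_j|\le C_\delta e^{(2c_1+\delta)r}|\mathcal B|.$$
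This proves the inclusions.

For the last assertion, let $W_a=e^{pa\,d(\cdot,0)}\in A_p^{\rm loc}$, where $a>0$. By (2.6), $\kappa(W_a)=a\kappa(W_1)$. So $\{a>0:W_a\in\mathcal A_p(L)\}$ is open.

On the other hand, $\{a>0:W_a\in S_{p,c}\}=(0,c/2]$. Indeed, $d(\cdot,0)$ oscillates by at most $2r$ on a $d$-ball of radius $r$, which gives (1.1) when $2a\le c$. Conversely, choose $x$ with $d(x,0)=2r$. Since $d$ is a length metric, some $d$-ball of radius $r+C$ contains the critical balls at $0$ and $x$. Then (1.1) gives $e^{2ar}\le Cr^Ne^{cr}$ for all large $r$, so $2a\le c$.

The interval $(0,c/2]$ is not open, so the two classes differ. ∎

## 7. Two examples

**The potential $V=1$.** Here $g(x,y)\approx(1+|x-y|)^{(n-3)/2}e^{-|x-y|}$. Thus $\nabla(1-\Delta)^{-1/2}$ and its commutators are bounded on $L^p(w)$ exactly when $w\in A_p^{\rm loc}$ and, for some $r<p$,
$$w(B(x,1))\le Ce^{r|x-y|}\,w(B(y,1))\qquad\text{for all }x,y.$$

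**The potential $V=|x|^2$.** Here $\rho(x)\approx(1+|x|)^{-1}$, so $e^{a|x|^2}\in A_p^{\rm loc}$ for every real $a$. Mehler's formula reads
$$H_t(x,y)=(2\pi\sinh2t)^{-n/2}\exp\Big(-\tfrac14|x+y|^2\tanh t-\tfrac14|x-y|^2\coth t\Big).$$
The absolute value of the exponent is at least $\frac12\big||x|^2-|y|^2\big|$, and also at least $|x-y|^2/4t$. For $y=0$ it equals $\frac12|x|^2\coth2t$. Integrating in $t$ gives, for $0<\delta<1$,
$$g(x,y)\le C_\delta e^{-(1-\delta)\left||x|^2-|y|^2\right|/2},\qquad g(x,0)\ge c_\delta e^{-(1+\delta)|x|^2/2}.$$
Hence $\kappa(e^{a|x|^2})=2|a|$. So $\nabla(-\Delta+|x|^2)^{-1/2}$ and its commutators are bounded on $L^p(e^{a|x|^2})$ if and only if $|a|<p/2$.
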